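\documentclass[11pt]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{graphicx}
\usepackage{hyperref}

\begin{document}

\title{Nonlinear polarization content of gravitational waves in scalar-tensor-Rastall theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{Abstract:} Scalar-tensor-Rastall theory combines a coupling function $\omega(\phi)$ and a potential $V(\phi)$ with Rastall's modified conservation law, governed by a parameter $\lambda$. Its linearization about Minkowski spacetime has been found to contain two tensor modes in one region of the parameter space and an additional scalar mode everywhere else. We determine the radiated polarizations from the full nonlinear vacuum equations, for every $\lambda\neq1$, $\omega$, and $V$, and without any symmetry assumption. Asymptotically flat solutions carrying scalar radiation to null infinity exist if and only if $V=0$ and either $\omega=0$ or $\omega=-3\phi/[2(\phi+c)]$, with $c$ constant, on at least one side of the asymptotic value of $\phi$. All other theories radiate only the plus and cross modes. In particular, Brans-Dicke-Rastall theory radiates the breathing mode only for $\omega=0$ and $\omega=-3/2$. We also show that the massive mode found at $\lambda=1/2$ is absent, and that the two-mode count of the linear theory is exact wherever it applies: all nearby vacuum solutions are Einstein spaces. Matter changes this picture. The breathing mode reappears on a cosmological background with a perfect fluid. Moreover, for $\lambda\neq0,1$, generic Brans-Dicke-Rastall theory admits no stationary star with $\rho>3p$ and a vacuum exterior.
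\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\par The detection of gravitational waves (GWs)~\cite{Abbott} has made their polarization content an observable. A four-dimensional metric theory can have up to six polarization modes~\cite{Eardley}. General relativity has the plus and cross modes, while Brans-Dicke (BD) theory~\cite{BD} and more general scalar-tensor (ST) theories add a scalar one. Space-borne detectors will search for such additional modes~\cite{LISA}, so it matters which theories can actually radiate them.

\par Rastall proposed that the divergence of the energy-momentum tensor is proportional to the gradient of the Ricci scalar~\cite{Rastall}. For a generic value of its parameter $\lambda$, the resulting equation is the Einstein equation with a redefined source~\cite{Visser,Golovnev,Nogales}. Caram\^es \textit{et al.} combined Rastall's law with BD theory and obtained Brans-Dicke-Rastall (BDR) theory~\cite{Carames}. Fan \textit{et al.} added a coupling function $\omega(\phi)$ and a potential $V(\phi)$, which gives scalar-tensor-Rastall (STR) theory~\cite{Fan}.

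\par The polarizations of both theories were computed in Ref.~\cite{Fan} by linearizing about Minkowski spacetime with $\phi=\phi_0$. Only two tensor modes were found for $\lambda\neq1/2,1$ and $V''(\phi_0)\neq0$. A scalar mode was found in the rest of the parameter space, including BDR theory. To our knowledge, this is the only such analysis. It does not decide whether the missing scalar returns at higher order, or whether the linear scalar waves approximate exact solutions. Other backgrounds were left as an open problem.

\par There are reasons to ask these questions. Caram\^es \textit{et al.} noticed that the Ricci scalar is constant in a BDR vacuum, and that this fixes the norm of $\nabla\phi$. They used this relation to study static spherical solutions, and found that the only star-like one is the Schwarzschild metric~\cite{Carames}. Overdetermined perturbation equations have also been met when a scalar field serves as matter in Rastall theory~\cite{Fabris,Bronnikov,Golovnev}, and in cosmology they can be cured by adding a fluid~\cite{Fabris}. More generally, a solution of linearized equations need not be tangent to any family of exact solutions~\cite{FM,Altas}.

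\par In this paper, we extend the relation of Ref.~\cite{Carames} to STR theory and apply it to GWs at the nonlinear level. Our main result is a necessary and sufficient condition for scalar radiation. For $\lambda\neq1$, it exists only in one explicit family of theories, which contains the conformally coupled scalar field. The property of having only two radiated modes thus extends from the region found in Ref.~\cite{Fan} to the whole parameter space outside this family. We then show how matter restores the scalar mode, and that this leads to a no-go result for stationary stars.

\par The paper is organized as follows. In Sec.~\ref{sec:theory}, we derive the vacuum constraint and sort the exact solutions into four branches. In Sec.~\ref{sec:near}, we find which linear modes survive near a constant scalar background. In Sec.~\ref{sec:isolated}, we obtain the condition for scalar radiation and discuss stationary bodies. Cosmological backgrounds are treated in Sec.~\ref{sec:cosmo}, and we conclude in Sec.~\ref{sec:conclusion}.

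\par We set the speed of light to one and use the signature $(-,+,+,+)$. The functions $\omega$ and $V$ are smooth, $\phi>0$, and a prime on a function of $\phi$ denotes $d/d\phi$. Fields are smooth unless stated otherwise. A vacuum solution is a solution with $T_{\mu\nu}=0$ on a connected region. We assume $\lambda\neq1$ throughout, since $\lambda=1$ is ordinary ST theory.

\section{Scalar-tensor-Rastall theory and its vacuum solutions}
\label{sec:theory}

\subsection{Field equations}

\par We use the abbreviations
\begin{equation}
K\equiv\frac{\omega}{\phi},\quad X\equiv\nabla_\mu\phi\nabla^\mu\phi,\quad
Q\equiv3\lambda-2(1-2\lambda)\omega,\quad U\equiv2\lambda V+(1-2\lambda)\phi V'.
\end{equation}
STR theory is defined by~\cite{Fan}
\begin{align}
\phi\Big(R_{\mu\nu}-\frac\lambda2g_{\mu\nu}R\Big)&=K\Big(\nabla_\mu\phi\nabla_\nu\phi-\frac12g_{\mu\nu}X\Big)+(\nabla_\mu\nabla_\nu-g_{\mu\nu}\square)\phi+\frac V2g_{\mu\nu}+8\pi T_{\mu\nu},\label{metric}\\
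\nabla^\mu T_{\mu\nu}&=\frac{1-\lambda}{16\pi}\phi\nabla_\nu R,\label{law}\\
Q\,\square\phi&=-\big[(1-\lambda)K-(1-2\lambda)\omega'\big]X+U+8\pi\lambda T.\label{scalar}
\end{align}
For $\lambda=1/2$, Eq.~\eqref{scalar} is the trace of Eq.~\eqref{metric}, which is the scalar equation adopted in Ref.~\cite{Fan} for that case. BDR theory corresponds to constant $\omega$ and $V=0$.

\par Define
\begin{align}
\mathcal T&\equiv3\square\phi+KX-2V-(2\lambda-1)\phi R-8\pi T,\label{trace}\\
\mathcal S&\equiv2K\square\phi+K'X+V'+\lambda R.\label{S}
\end{align}
The trace of Eq.~\eqref{metric} is $\mathcal T=0$, and Eq.~\eqref{scalar} is $\lambda\mathcal T+(2\lambda-1)\phi\mathcal S=0$. Hence $\mathcal S=0$ everywhere if $\lambda\neq1/2$. Next, we take the divergence of Eq.~\eqref{metric}, using the Bianchi identity and $\nabla^\mu(\nabla_\mu\nabla_\nu-g_{\mu\nu}\square)\phi=R_{\mu\nu}\nabla^\mu\phi$. This gives
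\begin{equation}\label{bianchi}
(1-\lambda)\phi\nabla_\nu R-16\pi\nabla^\mu T_{\mu\nu}=\mathcal S\,\nabla_\nu\phi .
\end{equation}
By Eq.~\eqref{law}, $\mathcal S=0$ wherever $d\phi\neq0$, also for $\lambda=1/2$.

\subsection{The vacuum constraint}

\par Eliminating $\square\phi$ between Eqs.~\eqref{trace} and~\eqref{S}, we obtain the identity
\begin{equation}\label{identity}
3\mathcal S-2K\mathcal T=D(\phi)X+N(\phi,R)+16\pi KT,
\end{equation}
where
\begin{equation}
D\equiv3K'-2K^2=\frac{3\phi\omega'-\omega(2\omega+3)}{\phi^2},\qquad N\equiv3V'+4KV+QR .
\end{equation}
In ST theory, this identity simply determines $R$. For $\lambda\neq1$, however, Eq.~\eqref{law} forces $R$ to be a constant $R_0$ in vacuum. We therefore have
\begin{equation}\label{constraint}
R=R_0,\qquad D(\phi)X+N(\phi,R_0)=0\quad\text{wherever }d\phi\neq0 .
\end{equation}
For BDR theory, these are Eqs.~(15) and~(28) of Ref.~\cite{Carames}. The term $DX$ is quadratic in $\nabla\phi$, so it is invisible in a linearization about constant $\phi$.

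\subsection{Branches of vacuum solutions}
\label{sec:branches}

\par \textit{(i) Constant scalar field.} Equation~\eqref{metric} reduces to $R_{\mu\nu}=R_0g_{\mu\nu}/4$. If $V(\phi_0)=U(\phi_0)=0$, then every Ricci-flat metric with $\phi=\phi_0$ is a solution. From now on, $\phi_0$ denotes such a value. This means $V(\phi_0)=V'(\phi_0)=0$ for $\lambda\neq1/2$, and only $V(\phi_0)=0$ for $\lambda=1/2$.

\par \textit{(ii) Empty constraint.} Suppose that $D$ and $N(\cdot,R_0)$ both vanish on an interval. The solutions of $D=0$ are $K=0$ and $K=-3/[2(\phi+c)]$, and $N=0$ is then a linear equation for $V$. We find
\begin{equation}\label{excR}
\begin{aligned}
&\omega=0,&&V=V_0-\lambda R_0\phi,\qquad\text{or}\\
&\omega=-\frac{3\phi}{2(\phi+c)},&&V=V_2(\phi+c)^2+(1-\lambda)R_0(\phi+c)+\Big(\lambda-\frac12\Big)R_0c,
\end{aligned}
\end{equation}
with constants $c$, $V_0$, and $V_2$. If $R_0=0$ and the closure of the interval contains $\phi_0$, then $V(\phi_0)=0$ leaves
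\begin{equation}\label{exc}
V=0,\qquad\text{and}\qquad\omega=0\quad\text{or}\quad\omega=-\frac{3\phi}{2(\phi+c)} .
\end{equation}
We call a theory \textit{exceptional} if Eq.~\eqref{exc} holds on an interval $(\phi_0,\phi_0+\epsilon)$ or $(\phi_0-\epsilon,\phi_0)$. For analytic $\omega$ and $V$, there is no difference between the two sides. BDR theory is exceptional only for $\omega=0$ and $\omega=-3/2$. The choice $c=-1/G$ and $\phi=1/G-4\pi\psi^2/3$ gives the conformally coupled scalar field $\psi$, whose solutions are well known to have $R=0$~\cite{Bekenstein}.

\par \textit{(iii) Null gradient.} Suppose that $d\phi\neq0$ and $X=0$ on an open set. Write $\ell_\mu=\nabla_\mu\phi$ and $H_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$. We use the Bochner identity
\begin{equation}\label{bochner}
\frac12\square X=H_{\mu\nu}H^{\mu\nu}+\ell^\mu\nabla_\mu\square\phi+R_{\mu\nu}\ell^\mu\ell^\nu .
\end{equation}
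Here $H_{\mu\nu}\ell^\nu=\nabla_\mu X/2=0$, and so Eq.~\eqref{metric} gives $R_{\mu\nu}\ell^\mu\ell^\nu=0$. Since $\mathcal T=0$ makes $\square\phi$ a function of $\phi$, we also have $\ell^\mu\nabla_\mu\square\phi=0$. Thus $H_{\mu\nu}H^{\mu\nu}=0$.

\par Because $H_{\mu\nu}\ell^\nu=0$, this invariant is the sum of the squares of the components of $H_{\mu\nu}$ on the spacelike two-plane transverse to $\ell$. These components must vanish. The level sets of $\phi$ are therefore null hypersurfaces without expansion or shear, and $\square\phi=0$. This is a Kundt geometry, as for aligned scalar waves in general relativity~\cite{Tahamtan}. The equations $\mathcal T=\mathcal S=0$ now read $2V=(1-2\lambda)R_0\phi$ and $V'=-\lambda R_0$ on an interval. They are compatible only if $R_0=0$ and $V=0$ there.

\par \textit{(iv) Non-null gradient.} If $d\phi\neq0$ and $D\neq0$, then Eq.~\eqref{constraint} and $\mathcal T=0$ give
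\begin{equation}\label{iso}
X=f(\phi)\equiv-\frac ND,\qquad\square\phi=h(\phi)\equiv\frac13\big[2V+(2\lambda-1)R_0\phi-Kf\big].
\end{equation}
The functions $f$ and $h$ depend only on the theory and on $R_0$. When $f\neq0$, the field $\phi$ is an isoparametric function: its level sets are equidistant and have constant mean curvature.

\par The union of $\{d\phi\neq0\}$ and the interior of $\{d\phi=0\}$ is open and dense. On the first set $\phi$ is an open map, so the preimage of an open dense set of values is open and dense. A continuous function is either nonzero or identically zero near each point of an open dense set. Applying this first to $D$ and then to $f$, we arrive at the following statement.

\par \textbf{Result 1.} \textit{Every vacuum solution has constant Ricci scalar, and near each point of an open dense set it belongs to one of the branches (i)--(iv).}

\section{Polarization modes of GWs near a constant scalar background}
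\label{sec:near}

\par For a wave moving along $+z$, we follow the notation of Ref.~\cite{Fan}. The longitudinal, plus, cross, and breathing modes are
\begin{equation}
P_1=R_{3030},\quad P_4=R_{1010}-R_{2020},\quad P_5=2R_{1020},\quad P_6=R_{1010}+R_{2020}.
\end{equation}
The linear analysis of Ref.~\cite{Fan} gives no vector modes. Whenever a scalar wave $\delta\phi$ is allowed there, it produces
\begin{equation}\label{linear}
P_6=\frac{\partial_t^2\delta\phi}{\phi_0},\qquad P_1=-\frac{m^2\delta\phi}{2\phi_0},\qquad m^2=\frac{U'(\phi_0)}{Q(\phi_0)} .
\end{equation}
We now ask which scalar waves come from exact solutions.

\subsection{$V'(\phi_0)\neq0$ or $V''(\phi_0)\neq0$}

\par Consider a point of a vacuum solution at which $d\phi\neq0$. Equation~\eqref{constraint} holds in a neighborhood, and its gradient is
\begin{equation}
2D\,H^\mu{}_\nu\nabla^\nu\phi+(D'X+\partial_\phi N)\nabla^\mu\phi=0 .
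\end{equation}
Thus, for some eigenvalue $\kappa$ of $H^\mu{}_\nu$,
\begin{equation}\label{eigen}
N=-DX,\qquad\partial_\phi N=-2D\kappa-D'X .
\end{equation}
If $D=0$ at the point, any eigenvalue will do. Now fix two numbers $\phi_*$ and $R_*$, and suppose that
\begin{equation}\label{small}
|\phi-\phi_*|,\quad|R-R_*|,\quad|X|,\quad\text{and the moduli of all eigenvalues of }H^\mu{}_\nu\quad\text{are less than }\delta .
\end{equation}
For small $\delta$, Eq.~\eqref{eigen} implies $|N|+|\partial_\phi N|\le C\delta$ at $(\phi_*,R_*)$, where $C$ does not depend on the solution. If the left side is nonzero, this fails once $\delta$ is small enough. Hence $d\phi$ must vanish.

\par \textbf{Result 2.} \textit{Suppose that $N$ and $\partial_\phi N$ do not both vanish at $(\phi_*,R_*)$. Then there is $\delta>0$, depending only on the theory and on $(\phi_*,R_*)$, such that every vacuum solution satisfying Eq.~\eqref{small} has constant $\phi$ and is an Einstein space.}

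\par Only scalar invariants enter Eq.~\eqref{small}, and the Weyl curvature may be arbitrarily large. The result therefore covers black holes and strong tensor waves. At $(\phi_0,0)$, we have $N=3V'$ and $\partial_\phi N=3V''+4KV'$, so the hypothesis is the one in the title of this subsection. For an Einstein background with $\lambda\neq1/2$ and any $R_*$, the equations $\mathcal T=\mathcal S=0$ give $N=0$ and $\partial_\phi N=3V''-2KR_*$. The hypothesis then becomes $3V''\neq2KR_*$.

\par For $\lambda\neq1/2$, the two-mode count of Ref.~\cite{Fan} is thus exact, and no scalar appears at any higher order. For $\lambda=1/2$, Result 2 removes the scalar mode found there whenever $V'(\phi_0)$ or $V''(\phi_0)$ is nonzero. In the massive case the reason is already visible at first order. That solution has $R=3m^2\delta\phi/\phi_0$, which violates Eq.~\eqref{law} in vacuum.

\par One might try to rescue the massive mode by discarding Eq.~\eqref{law} at $\lambda=1/2$. Equation~\eqref{bianchi} would still make $R$ and $\mathcal S$ local functions of $\phi$. For $D\neq0$, Eq.~\eqref{identity} would then impose $dX\wedge d\phi=0$, which a generic superposition of linear waves does not satisfy.

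\subsection{$V'(\phi_0)=V''(\phi_0)=0$}

\par In this subsection we assume $D(\phi_0)\neq0$ and $Q(\phi_0)\neq0$, which covers generic BDR theory. Consider a smooth one-parameter family of vacuum solutions on $\mathbb R^4$,
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+\mathcal O(\epsilon),\quad\phi=\phi_0+\epsilon\phi_1+\mathcal O(\epsilon^2),\quad R_0=\epsilon R_1+\epsilon^2R_2+\mathcal O(\epsilon^3),
\end{equation}
with $\phi_1$ bounded and not constant. At a point where $d\phi_1\neq0$, the first order of Eq.~\eqref{constraint} gives $R_1=0$. The first order of $\mathcal T=0$ and the second order of Eq.~\eqref{constraint} then give
\begin{equation}\label{second}
\square\phi_1=0,\qquad X_1\equiv\partial_\mu\phi_1\partial^\mu\phi_1=A\phi_1^2+B,\qquad A=-\frac{3V'''}{2D},\quad B=-\frac{QR_2}{D},
\end{equation}
with coefficients evaluated at $\phi_0$. The second equation holds on the set $\{d\phi_1\neq0\}$. Systems of this type are known as d'Alembert-Hamilton systems~\cite{Collins,Fushchich}. We need only a short version of the usual compatibility argument.

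\par Suppose that $X_1\neq0$ at some point. Nearby, $\phi_1$ is a function of a distance function $s$, with $\partial_\mu s\,\partial^\mu s=e=\pm1$. The integral curves of $n^\mu=e\,\partial^\mu s$ are straight lines. Along one of them, the matrix $L=\partial_\nu n^\mu$ obeys $dL/ds=-L^2$. Hence $\partial_\mu n^\mu=d\ln\Pi/ds$, where $\Pi(s)=\det[1+(s-s_0)L(s_0)]$ is a polynomial.

\par The wave equation now says that $d\phi_1/ds$ is a nonzero multiple of $1/\Pi$. The second equation in Eq.~\eqref{second} gives $d^2\phi_1/ds^2=eA\phi_1$. Together they imply
\begin{equation}
\Pi\,\frac{d^2}{ds^2}\frac1\Pi=eA .
\end{equation}
The left side is a rational function that tends to zero as $s\to\infty$, so $A=0$. Then $X_1=B\neq0$ on $\{d\phi_1\neq0\}$, which makes this set closed and therefore equal to $\mathbb R^4$. The gradient lines are complete straight lines along which $\phi_1$ grows linearly. This contradicts boundedness.

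\par Consequently, $X_1=0$ everywhere. Since $\phi_1$ is not constant, $A=B=0$. By the argument for branch (iii), each component of a regular level set of $\phi_1$ is a totally geodesic null hypersurface. Being closed, it is an entire null hyperplane. Disjoint hyperplanes are parallel, and by Sard's theorem the regular level sets are dense in $\{d\phi_1\neq0\}$. Thus $\phi_1$ depends only on $t-\mathbf n\cdot\mathbf x$ for one fixed unit vector $\mathbf n$.

\par If $V=0$ near $\phi_0$, every such wave does occur. With $u=t-z$ and any profile $\phi(u)$, the metric
\begin{equation}
ds^2=-dt^2+dx^2+dy^2+dz^2-\frac{\partial_u^2\phi+K(\partial_u\phi)^2}{2\phi}\,(x^2+y^2)\,du^2
\end{equation}
has $R=X=\square\phi=0$ and $\phi R_{uu}=\partial_u^2\phi+K(\partial_u\phi)^2$. It therefore solves Eqs.~\eqref{metric}--\eqref{scalar} exactly.

\par \textbf{Result 3.} \textit{Under the assumptions of this subsection, a bounded nonconstant linear scalar wave is tangent to exact solutions only if $V'''(\phi_0)=0$ and the wave is a plane wave moving in a single direction. If $V=0$ near $\phi_0$, this condition is also sufficient.}

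\par Hence each individual breathing plane wave of BDR theory found in Ref.~\cite{Fan} is realized. However, two such waves with different directions cannot be superposed, and no localized wave packet can be formed.

\section{Polarization modes of GWs from isolated sources}
\label{sec:isolated}

\par We now allow arbitrary $\omega$ and $V$, with no condition on $D$ or $Q$. Consider the vacuum region far from a source, in Bondi-type coordinates $(u,r,\theta^A)$~\cite{Bondi}. The retarded time $u$ ranges over all real numbers. For each fixed $(u,\theta^A)$, we assume that as $r\to\infty$,
\begin{equation}\label{falloff}
\begin{gathered}
g^{uu}=g^{uA}=0,\quad g^{ur}\to-1,\quad g^{rr}=\mathcal O(1),\quad g^{rA}=\mathcal O(r^{-1}),\quad g^{AB}=\mathcal O(r^{-2}),\quad R\to0,\\
r(\phi-\phi_0)\to F,\quad r\,\partial_u\phi\to\dot F,\quad r^2\partial_r\phi\to-F,\quad\partial_A\phi=\mathcal O(r^{-1}).
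\end{gathered}
\end{equation}
Here $F(u,\theta^A)$ is continuously differentiable in $u$, and a dot denotes $\partial_u$ in this section. The radiative solutions of BD theory satisfy these conditions~\cite{Hou,Tahura}. At order $1/r$ the field is locally a linear plane wave, whose only scalar polarization is $P_6=\ddot F/(\phi_0r)$. We say that there is \textit{scalar radiation} if $\dot F$ is not identically zero. If there is none, both the breathing mode and its memory are absent at this order.

\subsection{Non-exceptional theories}

\par Equation~\eqref{falloff} implies $R_0=0$ and
\begin{equation}
X=2g^{ur}\partial_u\phi\,\partial_r\phi+\mathcal O(r^{-4})=\frac{2F\dot F}{r^3}+o(r^{-3}).
\end{equation}
Fix the angles, and take any $u$ with $F(u)>0$. For large $r$ we have $\partial_r\phi<0$, so Eq.~\eqref{constraint} applies. Along the ray, $\phi$ decreases through a whole interval with lower end $\phi_0$, and
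\begin{equation}\label{ratio}
\lim_{r\to\infty}\frac{X}{(\phi-\phi_0)^3}=\frac{2\dot F}{F^2}.
\end{equation}

\par If $D$ vanished identically just above $\phi_0$, Eq.~\eqref{constraint} would make $N(\cdot,0)$ vanish there as well, and the theory would be exceptional. Hence there is a sequence $\phi_j\downarrow\phi_0$ with $D(\phi_j)\neq0$. We evaluate Eq.~\eqref{ratio} at the radii where $\phi=\phi_j$, and obtain
\begin{equation}\label{riccati}
\frac{2\dot F}{F^2}=-\lim_{j\to\infty}\frac{N(\phi_j,0)}{D(\phi_j)(\phi_j-\phi_0)^3}.
\end{equation}
In particular, the limit on the right exists. It depends only on the theory, and not on $u$.

\par It follows that $1/F$ is an affine function of $u$ on each maximal interval where $F>0$. Such an interval has no finite end point, because $F$ would vanish there and $1/F$ would diverge. The interval is therefore the whole real line, and a positive affine function on the line is constant. The same reasoning applies to $F<0$, using the other side of $\phi_0$. We conclude that $\dot F=0$ for all $u$ and all angles.

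\par The infinite range of $u$ was needed only to exclude the profile $F\propto1/(u-u_0)$. For $V=0$, the right side of Eq.~\eqref{riccati} vanishes, and any interval of $u$ suffices.

\subsection{Exceptional theories}

\par We show that every waveform occurs in an exceptional theory. Let $F(u)$ be smooth, with $\dot F$ of compact support. If Eq.~\eqref{exc} holds on only one side of $\phi_0$, we take $F$ to have strictly the corresponding sign.

\par First, any vacuum solution of the ST theory with the same $\omega$ and with $R=0$ solves Eqs.~\eqref{metric}--\eqref{scalar} for every $\lambda$. Indeed, $\lambda$ enters Eqs.~\eqref{metric}, \eqref{trace}, and~\eqref{S} only through $\lambda R$. In terms of $\hat g_{\mu\nu}=(\phi/\phi_0)g_{\mu\nu}$, the ST metric equation with $V=0$ is
\begin{equation}\label{einsteinframe}
\hat R_{\mu\nu}=\frac{2\omega+3}{2\phi^2}\,\partial_\mu\phi\,\partial_\nu\phi .
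\end{equation}

\par For $\omega=-3/2$, we take
\begin{equation}
g_{\mu\nu}=\psi^2\eta_{\mu\nu},\qquad\phi=\frac{\phi_0}{\psi^2},\qquad\psi=1-\frac{F(t-r)}{2\phi_0r}.
\end{equation}
Then $\hat g_{\mu\nu}$ is flat and $R=-6\psi^{-3}\eta^{\mu\nu}\partial_\mu\partial_\nu\psi=0$. Equation~\eqref{identity} gives $\mathcal S=0$, so this is the required solution.

\par In all other exceptional theories, $2\omega+3\neq0$. Equation~\eqref{identity} with $\lambda=1$ reduces to $(2\omega+3)R=0$, so \textit{every} vacuum solution of the ST theory has $R=0$. Define $\sigma=\operatorname{sgn}(2\omega+3)$ and a field $\chi(\phi)$ by $\chi'=\sqrt{|2\omega+3|}/(2\phi)$ and $\chi(\phi_0)=0$. The ST equations become
\begin{equation}\label{EKG}
\hat R_{\mu\nu}=2\sigma\,\partial_\mu\chi\,\partial_\nu\chi,\qquad\hat\square\chi=0 .
\end{equation}
It remains to solve this standard system with a prescribed radiation field. We include a construction that works for both signs of $\sigma$.

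\par For the metric $d\hat s^2=-e^{2\beta}(W du^2+2\,du\,dr)+r^2d\Omega^2$, the $rr$ and angular components of the first equation, together with the wave equation, are (compare Ref.~\cite{Christodoulou})
\begin{equation}\label{main}
\partial_r\beta=\frac\sigma2r(\partial_r\chi)^2,\qquad\partial_r(rW)=e^{2\beta},\qquad2r\,\partial_u\partial_r(r\chi)=\partial_r(r^2W\partial_r\chi).
\end{equation}
Let $Y_0(u)=\chi'(\phi_0)F(u)$, and choose $M(u)$ with $\dot M=-\sigma\dot Y_0^2$. Both functions are bounded. For $0<\epsilon\le1$, set $y=1/(\epsilon r)$, $Y=r\chi$, and $Z=\partial_yY$. Equation~\eqref{main} is then solved by
\begin{equation}
\begin{gathered}
Y=Y_0+\int_0^yZ\,d\bar y,\qquad\beta=-\frac{\sigma\epsilon^2}{2}\int_0^y\bar y\,(Y+\bar yZ)^2d\bar y,\\
W=1-2\epsilon My-y\int_0^y\frac{e^{2\beta}-1}{\bar y^2}\,d\bar y,
\end{gathered}
\end{equation}
provided that
\begin{equation}\label{evolution}
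\frac1\epsilon\,\partial_uZ=-\frac y2\,\partial_y\big[W(Y+yZ)\big].
\end{equation}

\par Let $\mathcal B_s$ be the space of bounded holomorphic functions on $|y|<s\le1$. Since $\beta=\mathcal O(y^2)$, the map $Z\mapsto W(Y+yZ)$ is bounded and Lipschitz on the unit ball of $\mathcal B_s$, uniformly in $s$, $\epsilon$, and $u$. By Cauchy's estimate, the right side of Eq.~\eqref{evolution} maps this ball to $\mathcal B_{s'}$, for any $s'<s$, with bound and Lipschitz constant at most $C/(s-s')$. It is also continuous in $u$.

\par These are the hypotheses of the abstract Cauchy-Kovalevskaya theorem~\cite{Nishida}, with $\epsilon u$ as time. The theorem gives a unique solution with $Z|_{u=0}=0$ that lies in $\mathcal B_s$ for $|\epsilon u|<\tau_0(1-s)$, where $\tau_0>0$ depends only on $C$. Solutions with different $\epsilon$ agree, because Eq.~\eqref{evolution} determines the coefficients of the expansion in $1/r$ recursively. Letting $\epsilon\to0$, we obtain a real solution for all $u$ and all sufficiently large $r$, depending on $u$. It is smooth in $u$ and analytic in $1/r$.

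\par The remaining components of Eq.~\eqref{EKG} follow from the Bianchi identity, as in Ref.~\cite{Bondi}. The $ur$ component holds identically. The $uu$ component multiplied by $r^2$ is independent of $r$, and at infinity it reads $-2\dot M=2\sigma\dot Y_0^2$. The metric $g_{\mu\nu}=(\phi_0/\phi)\hat g_{\mu\nu}$ then satisfies Eq.~\eqref{falloff} with the prescribed $F$. Combining the two subsections, we obtain our main result.

\par \textbf{Result 4.} \textit{For $\lambda\neq1$, STR theory has a vacuum solution that satisfies Eq.~\eqref{falloff} and carries scalar radiation if and only if the theory is exceptional, in the sense of Eq.~\eqref{exc}. In that case, every smooth waveform $F(u)$ with $\dot F$ of compact support is realized, subject to a sign restriction if Eq.~\eqref{exc} holds on one side of $\phi_0$ only.}

\subsection{The exterior field and stationary bodies}

\par For two large families of theories, more is true: $\phi$ equals $\phi_0$ exactly in the exterior region. The first family has $V'(\phi_0)\neq0$ or $V''(\phi_0)\neq0$. If $R\to0$ at infinity, and $\phi-\phi_0$ tends to zero together with its first two derivatives, then Result 2 gives $\phi=\phi_0$ at all sufficiently large distances.

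\par The second family has $V=0$ near $\phi_0$ and $D(\phi_0)\neq0$. Here we use the barrier argument familiar from marginally trapped surfaces. Let $\Sigma\simeq(r_0,\infty)\times S^2$ be a spacelike hypersurface in the vacuum region, with $R\to0$ and $\phi\to\phi_0$ uniformly as $r\to\infty$. Assume that the spheres of constant $r$ are untrapped, so that their null expansions obey $\theta_+>0>\theta_-$.

\par Suppose that $\phi$ is not constant on $\Sigma$. By Sard's theorem, $\phi|_\Sigma$ attains a regular value $\bar\phi\neq\phi_0$ so close to $\phi_0$ that $D\neq0$ and $V=0$ around it. The surface $\{\phi=\bar\phi\}\cap\Sigma$ has a point of largest $r$. Near this point, Eq.~\eqref{constraint} gives $X=0$, and the solution is in branch (iii). Thus $\nabla\phi$ is a null normal of the surface with zero expansion. But the surface touches an untrapped sphere from inside, so its outward mean curvature in $\Sigma$ is at least that of the sphere. Its expansions therefore also obey $\theta_+>0>\theta_-$, a contradiction. Hence any region covered by such hypersurfaces has $\phi=\phi_0$ and $R_{\mu\nu}=0$.

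\par This rigidity restricts the source. Consider a spacetime with an everywhere timelike Killing field that also preserves $\phi$. Suppose that its orbit space is connected, has no boundary, and consists of a compact set containing the matter and an asymptotically flat vacuum end, with the decay assumed above. Let $\phi$ be of class $C^2$, and assume that
\begin{equation}\label{sign}
Q\neq0,\qquad(\phi-\phi_0)\,U/Q\ge0
\end{equation}
on its range. The second condition is automatic in BDR theory, and it holds near $\phi_0$ if $m^2>0$. With $w=\phi-\phi_0$, Eq.~\eqref{scalar} becomes
\begin{equation}\label{elliptic}
\square w+b^\mu\nabla_\mu w-\frac{U}{Qw}\,w=\frac{8\pi\lambda}{Q}\,T,
\end{equation}
where $b^\mu$ is continuous and $U/(Qw)$ is continuous and nonnegative. On stationary functions, $\square$ is elliptic.

\par Suppose that $T\le0$. Replacing $w$ by $-w$ if necessary, we may take the right side of Eq.~\eqref{elliptic} to be nonnegative. In both families $w$ has compact support, so it attains a nonnegative maximum. Hopf's strong maximum principle (Theorem 3.5 of Ref.~\cite{GT}) states that such a subsolution is constant. Therefore $w=0$, and so $\lambda T=0$ everywhere.

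\par \textbf{Result 5.} \textit{Let $\lambda\neq0,1$. In either family, there is no stationary isolated body as above that satisfies Eq.~\eqref{sign} and has $T\le0$, with $T<0$ somewhere. In particular, BDR theory with $\omega\neq0,-3/2$ and $Q\neq0$ has no stationary perfect-fluid star with $\rho>3p$ and a vacuum exterior.}

\par Thus the Schwarzschild exterior singled out in Ref.~\cite{Carames} cannot be joined to such a star. The value $\lambda=0$ escapes, because $T$ then drops out of Eq.~\eqref{scalar} and $\phi=\phi_0$ is consistent with matter.

\subsection{Summary}

\par For $\lambda\neq1$, the theories fall into three cases, which are compared with the linear analysis in Tab.~\ref{table}.

\par \textbf{Case I:} $V'(\phi_0)\neq0$ or $V''(\phi_0)\neq0$. All vacuum solutions with $\phi$ near $\phi_0$ and $R$ near zero, in the sense of Eq.~\eqref{small}, are Einstein spaces. Only the plus and cross modes exist.

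\par \textbf{Case II:} $V'(\phi_0)=V''(\phi_0)=0$, and the theory is not exceptional. Only the plus and cross modes are radiated. If $D(\phi_0)Q(\phi_0)\neq0$, a bounded breathing wave survives at most as a single plane wave.

\par \textbf{Case III:} The theory is exceptional. The plus, cross, and breathing modes are all radiated.

\begin{table}[htbp]
\centering
\resizebox{\columnwidth}{!}{
\begin{tabular}{|c|l|l|l|}
\hline
Case & Parameters at $\phi_0$ & Linear analysis~\cite{Fan} & Radiated in the full theory\\ \hline\hline
I & $\lambda\neq1/2$, $V''\neq0$ & $P_4,P_5$ & $P_4,P_5$\\ \hline
I & $\lambda=1/2$, $V'\neq0$ & $P_4,P_5,(P_6,P_1)$ & $P_4,P_5$\\ \hline
I & $\lambda=1/2$, $V'=0$, $V''\neq0$ & $P_4,P_5,P_6$ & $P_4,P_5$\\ \hline
II & $V'=V''=0$, not exceptional & $P_4,P_5,P_6$ & $P_4,P_5$\\ \hline
III & exceptional & $P_4,P_5,P_6$ & $P_4,P_5,P_6$\\ \hline
\end{tabular}}
\caption{Vacuum polarization modes of STR theory for $\lambda\neq1$. The pair $(P_6,P_1)$ is the massive scalar mode. BDR theory belongs to Case III for $\omega=0,-3/2$ and to Case II otherwise.}
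\label{table}
\end{table}

\section{Polarization modes of GWs on a cosmological background}
\label{sec:cosmo}

\subsection{Vacuum backgrounds}

\par A vacuum Friedmann-Lema\^itre-Robertson-Walker (FLRW) solution with constant $\phi$ is an Einstein space, to which Result 2 applies under its stated hypothesis. Suppose instead that $\phi$ varies monotonically, with $d\phi\neq0$, through an interval where $D\neq0$. The solution then belongs to branch (iv), with $f<0$.

\par Take any other vacuum solution with the same $R_0$, with $d\phi\neq0$, and with $\phi$ in this interval. It obeys Eq.~\eqref{iso} with the same $f$ and $h$, so $H^\mu{}_\nu$ has the eigenvalue $f'/2$ along $\nabla\phi$. By Eq.~\eqref{metric}, $R_{\mu\nu}\nabla^\mu\phi\nabla^\nu\phi$ is a fixed function of $\phi$. By Eq.~\eqref{bochner}, so is $H_{\mu\nu}H^{\mu\nu}$. On a level set, $H_{\mu\nu}$ equals $\pm\sqrt{-f}$ times the second fundamental form. Hence the expansion and the squared shear of the level sets are fixed functions of $\phi$.

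\par The FLRW solution shows that the squared shear is zero. The metric is therefore locally $-dt^2+a^2(t)\gamma_{ij}(x)dx^idx^j$. The trace-free spatial part of Eq.~\eqref{metric} makes $\gamma_{ij}$ an Einstein metric, so it has constant curvature. A disturbance that decays at spatial infinity does not change $R_0$. Consequently, these backgrounds carry no small localized GWs at all, not even tensor ones.

\subsection{Perfect-fluid backgrounds}

\par Now consider a spatially flat FLRW solution with a fluid $p=p(\rho)$, on a compact interval of conformal time $\tau$. In this subsection a dot denotes $\partial_\tau$, and $c_s^2=dp/d\rho$. We assume $Q\neq0$ and $\rho+p\neq0$. If $\lambda=1/2$, we also assume $\dot\phi\neq0$, so that $\mathcal S=0$ in all cases. Equation~\eqref{identity} is no longer a constraint. It gives
\begin{equation}\label{Rmatter}
R=-\frac1Q\big(DX+3V'+4KV+16\pi KT\big).
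\end{equation}
With $\mu=(1-\lambda)\phi/(16\pi)$, Eq.~\eqref{metric} is the ST metric equation for an effective fluid $\tilde T_{\mu\nu}=T_{\mu\nu}-\mu Rg_{\mu\nu}$, for which
\begin{equation}\label{tilde}
\tilde\rho=\rho+\mu R,\qquad\tilde p=p-\mu R,\qquad\nabla^\mu\tilde T_{\mu\nu}=-\frac{1-\lambda}{16\pi}R\,\nabla_\nu\phi .
\end{equation}
We use Eq.~\eqref{Rmatter} for $R$ in these expressions. This loses no information. Since $Q\neq0$, Eqs.~\eqref{scalar} and~\eqref{Rmatter} imply $\mathcal S=\mathcal T=0$ for the substituted $R$, and the trace of the ST equation then identifies it with the Ricci scalar.

\par Tensor and vector perturbations do not change $R$, so they behave as in ST theory. The vector modes do not propagate, and for comoving wave number $k$ the plus and cross modes obey
\begin{equation}
\ddot h^{\rm TT}_{ij}+\Big(2\frac{\dot a}{a}+\frac{\dot\phi}{\phi}\Big)\dot h^{\rm TT}_{ij}+k^2h^{\rm TT}_{ij}=0 .
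\end{equation}

\par For scalar perturbations, we write $ds^2=a^2[-(1+2\Psi)d\tau^2+(1+2\Phi)d\mathbf x^2]$ and $\delta u_i=a\,\partial_iv$. Define
\begin{equation}
\Theta=\Phi+\frac{\delta\phi}{2\phi},\qquad\mathbf y=\big(k\,\delta\phi,\ \delta\dot\phi,\ \delta\tilde\rho,\ k(\rho+p)v\big).
\end{equation}
The trace-free spatial equation gives $\Psi=-\Theta-\delta\phi/(2\phi)$. The quantity $\Theta$ is the potential of $\hat g_{\mu\nu}$, whose Einstein equation has no second derivatives of $\phi$ in its source. Its $0i$ component expresses $\dot\Theta$ linearly in $\Theta$, $\delta\phi$, and $v$. Its $00$ component expresses $k^2\Theta$ linearly in these variables, $\delta\dot\phi$, and $\delta\tilde\rho$. The coefficients are independent of $k$. For large $k$, these equations determine $\Theta$ in terms of $\mathbf y$, with
\begin{equation}\label{Theta}
\Theta=\mathcal O(|\mathbf y|/k^2),\qquad\dot\Theta=\mathcal O(|\mathbf y|/k).
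\end{equation}
Once Eqs.~\eqref{scalar} and~\eqref{tilde} hold, the Bianchi identity propagates the $00$ equation and implies the spatial trace equation. Thus $\mathbf y$ is free initial data.

\par Perturbing Eq.~\eqref{Rmatter}, we find
\begin{equation}
\mu\,\delta R=\zeta\,\delta\rho+b\,\delta\dot\phi+\mathcal O(|\mathbf y|/k),\qquad\zeta=\frac{(1-\lambda)\omega(1-3c_s^2)}{Q},\qquad b=\frac{(1-\lambda)D\phi\dot\phi}{8\pi Qa^2}.
\end{equation}
For $\zeta\neq-1$, this gives
\begin{equation}
\delta\tilde p=c_e^2\,\delta\tilde\rho-(1+c_e^2)b\,\delta\dot\phi+\mathcal O(|\mathbf y|/k),\qquad c_e^2=\frac{c_s^2-\zeta}{1+\zeta}.
\end{equation}
The scalar equation, the energy equation, and the Euler equation now take the form
\begin{equation}\label{system}
\dot{\mathbf y}=k\begin{pmatrix}0&1&0&0\\-1&0&0&0\\0&0&0&1\\0&(1+c_e^2)b&-c_e^2&0\end{pmatrix}\mathbf y+\mathcal O(|\mathbf y|).
\end{equation}
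The remainder is linear in $\mathbf y$, with coefficients that are smooth in $\tau$ and analytic in $1/k$.

\par The matrix has eigenvalues $\pm i$ and $\pm ic_e$. If $c_e^2>0$ and $c_e^2\neq1$, they are distinct and purely imaginary. The WKB theorem for linear systems with a large parameter (Chap.~6 of Ref.~\cite{CL}) then provides a basis of solutions. Each is $\exp(k\int\nu\,d\tau)$ times a nonvanishing eigenvector for an eigenvalue $\nu$, up to a relative error $\mathcal O(1/k)$. Two of them are sound waves of speed $c_e$. The other two travel at the speed of light and have $|\mathbf y|=\mathcal O(k|\delta\phi|)$.

\par For the latter, Eq.~\eqref{Theta} gives $\Psi=\Phi=-\delta\phi/(2\phi)$ at leading order, and differentiating the $0i$ equation gives $\ddot\Theta=\mathcal O(|\mathbf y|)$. Up to terms of order $k\,\delta\phi$, the tidal components are $P_6=-2\ddot\Phi/a^2$ and $P_1=-(\ddot\Phi+k^2\Psi)/a^2$. Hence
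\begin{equation}
P_6=-\frac{k^2}{a^2}\frac{\delta\phi}{\phi}+\mathcal O(k\,\delta\phi),\qquad P_1=\mathcal O(k\,\delta\phi).
\end{equation}

\par \textbf{Result 6.} \textit{On a perfect-fluid background as above, with $0<c_e^2<\infty$ and $c_e^2\neq1$, the high-frequency linear waves on the light cone have the plus, cross, and breathing polarizations, whatever the potential $V$.}

\par The radiation universe shows how this fits with the vacuum results. Let $p=\rho/3$, $\phi=\phi_0$, and $\lambda\neq1/2$, so that $T=0$ and $c_e^2=1/3$. The linearized Eqs.~\eqref{scalar} and~\eqref{Rmatter} are
\begin{equation}
(\square-m^2)\delta\phi=0,\qquad\delta R=-\frac{3V''(\phi_0)}{Q(\phi_0)}\,\delta\phi .
\end{equation}
The massive scalar that is absent in vacuum propagates here. By Eq.~\eqref{law}, it exerts a force density $\mu\nabla_\nu\delta R$ on the fluid, whose inertia is $\rho+p$. The resulting acceleration diverges as $\rho\to0$ at fixed $\delta\phi$. In vacuum nothing can absorb this force, and the equation of motion of the fluid turns into the constraint $\nabla_\nu R=0$.

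\section{Conclusion}
\label{sec:conclusion}

\par We have determined the radiated polarization modes of STR theory from its exact vacuum equations. For $\lambda\neq1$, Rastall's law makes the Ricci scalar constant, and this imposes the first-order constraint~\eqref{constraint} on the scalar field. Scalar radiation at null infinity is possible precisely in the theories~\eqref{exc}, for which the constraint is empty. All other theories radiate only the two tensor modes. In the region where Ref.~\cite{Fan} found two modes, all nearby vacuum solutions are Einstein spaces. In generic BDR theory, the breathing mode survives near Minkowski spacetime only as a single plane wave.

\par The absence of the scalar is a property of the vacuum. A perfect fluid restores the breathing mode, so these theories do not have just two gravitational degrees of freedom on every background. Matter also sources the scalar field unless $\lambda=0$. Under the assumptions of Result 5, this is incompatible with the rigid exterior, and ordinary stationary stars do not exist.

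\par Our vacuum results require $T_{\mu\nu}$ to vanish exactly, and the perfect-fluid analysis is linear. We have not treated stars with an atmosphere extending to infinity, or the nonlinear passage of a scalar wave through a dilute medium. These problems must be understood before a measurement of scalar polarization can be turned into a bound on the parameters of a non-exceptional theory.

\begin{thebibliography}{99}

\bibitem{Abbott} B.~P.~Abbott \textit{et al.}, Phys. Rev. Lett. \textbf{116}, 061102 (2016).

\bibitem{Eardley} D.~M.~Eardley, D.~L.~Lee, and A.~P.~Lightman, Phys. Rev. D \textbf{8}, 3308 (1973).

\bibitem{BD} C.~Brans and R.~H.~Dicke, Phys. Rev. \textbf{124}, 925 (1961).

\bibitem{LISA} S.~Akama \textit{et al.}, \textit{Testing gravitational wave polarizations with LISA}, arXiv:2603.03165.

\bibitem{Rastall} P.~Rastall, Phys. Rev. D \textbf{6}, 3357 (1972).

\bibitem{Visser} M.~Visser, Phys. Lett. B \textbf{782}, 83 (2018).

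\bibitem{Golovnev} A.~Golovnev, \textit{More on the fact that Rastall = GR}, arXiv:2311.00131.

\bibitem{Nogales} J.~A.~C.~Nogales, K.-L.~Burgoa Rosso, and M.~H.~Alvarenga, \textit{Limits of the Rastall--Einstein equivalence}, arXiv:2606.09819.

\bibitem{Carames} T.~R.~P.~Caram\^es, M.~H.~Daouda, J.~C.~Fabris, A.~M.~Oliveira, O.~F.~Piattella, and V.~Strokov, \textit{The Brans-Dicke-Rastall theory}, arXiv:1409.2322.

\bibitem{Fan} Y.-Z.~Fan, X.-B.~Lai, Y.-Q.~Dong, and Y.-X.~Liu, \textit{Polarization modes of gravitational waves in scalar-tensor-Rastall theory}, arXiv:2409.18503.

\bibitem{Fabris} J.~C.~Fabris, M.~H.~Daouda, and O.~F.~Piattella, Phys. Lett. B \textbf{711}, 232 (2012).

\bibitem{Bronnikov} K.~A.~Bronnikov, J.~C.~Fabris, O.~F.~Piattella, D.~C.~Rodrigues, and E.~C.~O.~Santos, \textit{Rastall's theory of gravity: Spherically symmetric solutions and the stability problem}, arXiv:2007.01945.

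\bibitem{FM} A.~E.~Fischer and J.~E.~Marsden, Bull. Am. Math. Soc. \textbf{79}, 997 (1973).

\bibitem{Altas} E.~Altas and B.~Tekin, \textit{Linearization instability for generic gravity in AdS}, arXiv:1705.10234.

\bibitem{Bekenstein} J.~D.~Bekenstein, Ann. Phys. (N.Y.) \textbf{82}, 535 (1974).

\bibitem{Tahamtan} T.~Tahamtan and O.~Sv\'itek, \textit{Kundt spacetimes minimally coupled to scalar field}, arXiv:1505.01791.

\bibitem{Collins} C.~B.~Collins, Math. Proc. Cambridge Philos. Soc. \textbf{80}, 165 (1976).

\bibitem{Fushchich} W.~I.~Fushchich, R.~Z.~Zhdanov, and I.~A.~Yegorchenko, J. Math. Anal. Appl. \textbf{161}, 352 (1991).

\bibitem{Bondi} H.~Bondi, M.~G.~J.~van der Burg, and A.~W.~K.~Metzner, Proc. R. Soc. Lond. A \textbf{269}, 21 (1962).

\bibitem{Hou} S.~Hou and Z.-H.~Zhu, \textit{Gravitational memory effects and Bondi-Metzner-Sachs symmetries in scalar-tensor theories}, arXiv:2005.01310.

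\bibitem{Tahura} S.~Tahura, D.~A.~Nichols, A.~Saffer, L.~C.~Stein, and K.~Yagi, \textit{Brans-Dicke theory in Bondi-Sachs form}, arXiv:2007.13799.

\bibitem{Christodoulou} D.~Christodoulou, Commun. Math. Phys. \textbf{105}, 337 (1986).

\bibitem{Nishida} T.~Nishida, J. Differential Geom. \textbf{12}, 629 (1977).

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983).

\bibitem{CL} E.~A.~Coddington and N.~Levinson, \textit{Theory of Ordinary Differential Equations} (McGraw-Hill, New York, 1955).

\end{thebibliography}

\end{document}
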